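\documentclass[a4paper,final]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Names}{\mathbb{A}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ML}{\mathrm{MLTT}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\trunc}[1]{\lVert #1\rVert}
\DeclareMathOperator{\El}{\mathsf{El}}
\DeclareMathOperator{\isSet}{\mathsf{isSet}}
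\DeclareMathOperator{\Ty}{Ty}
\DeclareMathOperator{\WF}{\mathsf{WF}}
\DeclareMathOperator{\bd}{\mathsf{bd}}

\title{Resizing for sets in marked groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This note gives a model of intensional Martin-L\"of type theory, with
  W-types, a hierarchy of universes, function extensionality and
  propositional truncation, in which every set in any universe is merely
  equivalent to a type in the first universe.  It is therefore consistent
  that the next universe contains no new sets and no new groups, as
  expected for sets by Bezem, Coquand, Dybjer and Escard\'o~\cite{BCDE}.
  We also answer a second question of theirs: once propositional
  extensionality is added, the set of predicates on a universe has no copy
  in that universe, and no resizing assumption is needed to prove this.
\end{abstract}

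\maketitle

\section{Review of the groupoid model}
\label{sec:review}

By $\ML$ we mean intensional Martin-L\"of type theory with $0$, $1$, $\N$,
$+$, $\Sigma$, $\Pi$, identity types, W-types and universes
$\U_0,\U_1,\dots$, as in~\cite[Section~2.1]{BCDE}.  The theory $\ML^+$ has
in addition function extensionality and propositional truncations
$\trunc A$.  Inside these theories a \emph{set} is a type whose identity
types are propositions, and an equivalence is a map with a section and a
retraction.  A \emph{copy} of $X$ in $\U$ is an element of
$\Sigma(Y:\U)\,(Y\simeq X)$.

In~\cite{BCDE} a set in $\U_{n+1}$ with no copy in $\U_n$ is obtained from
univalence, and also from propositional extensionality in $\ML^+$.  Under
uniqueness of identity proofs $\U_n$ itself is such a set.  The first of
the three questions that close~\cite[Section~10]{BCDE} concerns the
existence of such a set without these assumptions, and the authors expect
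it to be consistent that there is none.  We prove this in
Section~\ref{sec:universes}.  Their third question is answered in
Section~\ref{sec:propext}.

Our model refines the groupoid model of Hofmann and Streicher~\cite{HS},
which we take as known and recall here with realizers added.  (For other
combinations of groupoids and realizability see~\cite{Speight,Agwu}.)  The
metatheory is ZFC, and $\varphi_e$ is the $e$-th partial computable
function.

An \emph{assembly} is a set each of whose elements has a non-empty set of
natural numbers as its \emph{realizers}.  We write $x\asymp y$ if $x$ and
$y$ have a common realizer; they may belong to different assemblies.  An
assembly is \emph{modest} if $x\asymp y$ implies $x=y$ for its elements,
and it is then countable.  An operation is \emph{tracked} by $e$ if
$\varphi_e$ sends realizers of the arguments to a realizer of the value.
Implicit arguments, such as the endpoints of an arrow, count as arguments.
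A tracked operation preserves $\asymp$.  Pairs are realized by pairs,
elements of sums by tagged realizers, and functions by their trackers.

By a \emph{groupoid} we mean one whose objects form an assembly, whose
hom-sets are modest assemblies, and whose identities, composition and
inverses are tracked.  Functors and natural transformations are required to
be tracked unless we call them \emph{plain}.  A \emph{family} $A$ over a
groupoid $\Gamma$ consists of groupoids $A_\gamma$ and functors
$p\cdot{-}\co A_\gamma\to A_{\gamma'}$, strictly functorial in
$p\co\gamma\to\gamma'$, with all operations tracked uniformly in $\gamma$
and $p$.  The groupoid $\Gamma.A$ has objects $(\gamma,a)$ and arrows
$(p,u)\co(\gamma,a)\to(\gamma',a')$ with $u\co p\cdot a\to a'$, composed by
\[
  (q,v)\circ(p,u)=(q\circ p,\ v\circ(q\cdot u)).
\]
We identify an arrow $u$ of $A_\gamma$ with $(\id,u)$.  A \emph{section} of
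$A$ is a functor $\Gamma\to\Gamma.A$ splitting the projection.  A family is
\emph{thin} if parallel arrows in its fibers are equal.

The types $0$, $1$ and $\N$ are constant discrete families.  Sums satisfy
$\Gamma.(A+B)\cong\Gamma.A+\Gamma.B$, and $\Gamma.\Sigma AB$ is
$\Gamma.A.B$ up to rebracketing.  The identity type over $\Gamma.A.A$ has
as its fiber at $(\gamma,a,b)$ the discrete groupoid on $A_\gamma(a,b)$,
with
\begin{equation}
  \label{eq:id}
  (p,u,v)\cdot q=v\circ(p\cdot q)\circ u^{-1}.
\end{equation}
Its eliminator extends sections along the reflexivity functor
$\Gamma.A\to\Gamma.A.A.\Id$, which is essentially surjective.

Products are needed in more detail.  For $B$ over $\Gamma.A$ let $P_\gamma$
be the groupoid of sections of $B$ over $A_\gamma$ and natural
transformations with components in the fibers of $B$.  Transport is
determined by $(p\cdot f)(p\cdot a)=(p,\id)\cdot fa$ and by the requirement
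that the arrows
\[
  \ell_a=((p,\id),\id)\co(\gamma,a,fa)\to
  (\gamma',p\cdot a,(p\cdot f)(p\cdot a))
\]
of $\Gamma.A.B$ be natural in $a$.  The evaluation functor
$\ev\co\Gamma.P\times_\Gamma\Gamma.A\to\Gamma.A.B$ acts on
$(p,\eta)\co(\gamma,f)\to(\gamma',g)$ and
$(p,u)\co(\gamma,a)\to(\gamma',a')$ by
\begin{equation}
  \label{eq:ev}
  \ev((p,\eta),(p,u))=g(u)\circ\eta_{p\cdot a}\circ\ell_a.
\end{equation}
In particular $\eta$ is determined by the values of $\ev((p,\eta),{-})$ on
any choice of one arrow over $p$ out of each $(\gamma,a)$.  Abstraction is
the bijection from sections $b$ of $B$ to sections $\lambda b$ of $P$
characterized by $\ev((\lambda b)(p),w)=b(w)$ for $w$ over $p$.  We write
$P^\circ$ for the larger family, without realizers, of all plain sections
and plain transformations.  Formula~\eqref{eq:ev} applies to it as well.  A
pointwise identification of two functions is a natural transformation
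between them, and this interprets function extensionality.

These constructions commute strictly with substitution and keep hom-sets
modest.  They are explicit formulas in the given operations, so their
results are tracked, and effectively so.  To make this precise, call $e$ an
\emph{index} of a groupoid, of a family, or of a pair of these, if
$\varphi_e$ tracks all the operations, with a first argument selecting the
operation.  Then an index or tracker of the result of each construction is
a total computable function of indices and trackers of its data.  The
result itself, including its realizers, does not depend on which indices
are chosen.

\section{Marked types}
\label{sec:marked}

To prevent a universe $\U$ from being a set it is enough to attach a loop
to each code.  This does not rule out large sets, since such loops can be
cancelled: if $F\co\U\to\U$ fixes the codes and sends the loops to
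identities, then $\Sigma(X:\U)\,(X=FX)$ retains all the codes and none of
the loops.  We will exclude such an $F$ by letting the loops carry
information.  Whatever distinguishes two elements with a common realizer
will be recorded in certain distinguished loops, and functions will have to
respect them.  A type without loops then has no room for more than
countably many elements.

Fix a set $\Names$ of \emph{names} of cardinality $\cont=2^{\aleph_0}$.
``Almost all'' means all but finitely many.  The finiteness condition below
is the finite support condition of nominal sets~\cite{GP}, with loops in
place of permutations.

\begin{definition}
  \label{def:marking}
  A \emph{marking} of a groupoid $\Gamma$ gives for each name $\alpha$ and
  each object $\gamma$ a loop $\tau_\alpha\gamma\co\gamma\to\gamma$, such
  that $p\circ\tau_\alpha\gamma=\tau_\alpha\gamma'\circ p$ for every
  $p\co\gamma\to\gamma'$, and such that for each $\gamma$ we have
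  $\tau_\alpha\gamma=\id$ for almost all $\alpha$.  The assignment
  $\gamma\mapsto\tau_\alpha\gamma$ is not required to be tracked.  A
  functor $F$ between marked groupoids is \emph{marked} if
  $F(\tau_\alpha\gamma)=\tau_\alpha(F\gamma)$ for all $\alpha$ and
  $\gamma$.
\end{definition}

\begin{definition}
  \label{def:type}
  A \emph{context} is a marked groupoid, and a \emph{substitution} is a
  marked functor.  A \emph{type} $A\in\Ty(\Gamma)$ is a family over
  $\Gamma$ together with a marking of $\Gamma.A$ of the form
  \[
    \tau_\alpha(\gamma,a)=(\tau_\alpha\gamma,\ t_\alpha a),
    \qquad t_\alpha a\co\tau_\alpha\gamma\cdot a\to a,
  \]
  which satisfies, for all objects $a,a'$ of the same fiber,
  \begin{equation}
    \label{eq:sep}
    \text{if } a\asymp a' \text{ and } t_\alpha a\asymp t_\alpha a'
    \text{ for every } \alpha, \text{ then } a=a'.
  \end{equation}
  A \emph{term} of $A$ is a marked section.
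\end{definition}

For a substitution $\sigma\co\Delta\to\Gamma$ the family $A\sigma$ is a
type with the same arrows $t_\alpha a$.  The groupoid $\Delta.A\sigma$ is
the pullback of $\Gamma.A$, with the componentwise marking.  So we have a
category with families~\cite{Dybjer96}.  We identify a closed type $V$ with
the context $1.V$; its terms in a context $\Gamma$ are the substitutions
$\Gamma\to V$.

\begin{lemma}
  \label{lem:count}
  Each fiber of a type has at most $\cont$ objects.  The fibers of a thin
  type are countable.
\end{lemma}
\begin{proof}
  To $a\in A_\gamma$ assign a realizer of $a$, the finite set $S$ of those
  $\alpha$ with $\tau_\alpha(\gamma,a)\neq\id$, and a realizer of
  $t_\alpha a$ for each $\alpha\in S$.  Suppose $a$ and $a'$ receive the
  same data.  For $\alpha\notin S$ we have
  $t_\alpha a=\id_a\asymp\id_{a'}=t_\alpha a'$, because identities are
  tracked.  Hence $a=a'$ by~\eqref{eq:sep}.  There are $\cont$ possible
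  data.

  If $A$ is thin and $\tau_\alpha\gamma=\id$, then $t_\alpha a$ is a loop
  in a fiber and so is an identity.  Thus
  $S=\{\alpha\mid\tau_\alpha\gamma\neq\id\}$ does not depend on $a$, which
  leaves countably many data.
\end{proof}

\begin{lemma}
  \label{lem:marked}
  \leavevmode
  \begin{enumerate}[(i)]
  \item If a functor $F$ between contexts satisfies
    $F(\tau_\alpha\gamma)=\tau_\alpha(F\gamma)$, then it satisfies the same
    equation at every object isomorphic to $\gamma$.
  \item Every section of a thin type is a term.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), conjugate by the isomorphism.  In (ii) the two arrows to be
  compared are parallel and both lie over $\tau_\alpha\gamma$.
\end{proof}

\begin{theorem}
  \label{thm:formers}
  The model supports $0$, $1$, $\N$, $+$, $\Sigma$, identity types and
  $\Pi$, with their judgmental equalities, including $\eta$ for $\Sigma$
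  and $\Pi$.  It validates function extensionality.
\end{theorem}
\begin{proof}
  Except for $\Pi$ we keep the families and the operations on sections from
  Section~\ref{sec:review}, so their equations continue to hold.  We have
  to supply markings, verify~\eqref{eq:sep}, and see that the operations
  send terms to terms.
  \medskip

  \emph{Case} $0$, $1$, $\N$, $+$.  The total groupoid is a sum of contexts
  and is marked accordingly.  Objects of different summands have no common
  realizer, which gives~\eqref{eq:sep}.  On each summand an eliminator is a
  composite of marked functors.

  \emph{Case} $\Sigma$.  We use the marking of $\Gamma.A.B$, so that
  $t_\alpha(a,b)=(t_\alpha a,t_\alpha b)$.  Condition~\eqref{eq:sep}
  follows by applying it first to $A$ and then to $B$.  Pairing and the
  projections are marked.

  \emph{Case} $\Id$.  Naturality of the marking of $\Gamma.A$ at an arrow
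  $q\co a\to b$ of $A_\gamma$ says
  $t_\alpha b\circ(\tau_\alpha\gamma\cdot q)=q\circ t_\alpha a$.
  By~\eqref{eq:id} this means $\tau_\alpha(\gamma,a,b)\cdot q=q$, and we
  put $t_\alpha q=\id$.  Condition~\eqref{eq:sep} holds since hom-sets are
  modest.  Reflexivity is a term by Lemma~\ref{lem:marked}(ii).  The
  eliminator applied to a term preserves the marking at the objects
  $(\gamma,a,a,\id)$, and hence everywhere by Lemma~\ref{lem:marked}(i).

  \emph{Case} $\Pi$.  Let $f\in P^\circ_\gamma$ and $p=\tau_\alpha\gamma$.
  We claim that there is a unique plain transformation
  $t_\alpha f\co p\cdot f\to f$ for which
  $\tau_\alpha(\gamma,f):=(p,t_\alpha f)$ satisfies
  \begin{equation}
    \label{eq:pi}
    \ev\bigl(\tau_\alpha(\gamma,f),\tau_\alpha(\gamma,a)\bigr)
    =\tau_\alpha(\gamma,a,fa)
    \qquad\text{for all } a\in A_\gamma.
  \end{equation}
  Indeed, by~\eqref{eq:ev} this equation is equivalent to
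  \[
    (t_\alpha f)_{p\cdot a}
    =f(t_\alpha a)^{-1}\circ\tau_\alpha(\gamma,a,fa)\circ\ell_a^{-1}.
  \]
  The right-hand side lies over an identity of $\Gamma.A$, and each of its
  three factors is natural in $a$.  Since $p\cdot{-}$ is an isomorphism,
  the claim follows.

  Next let $\theta\co(\gamma,f)\to(\gamma',g)$ be an arrow of
  $\Gamma.P^\circ$.  Then
  \begin{equation}
    \label{eq:pinat}
    \theta\circ\tau_\alpha(\gamma,f)=\tau_\alpha(\gamma',g)\circ\theta.
  \end{equation}
  To see this, take any $w\co(\gamma,a)\to(\gamma',a')$ over the same arrow
  of $\Gamma$ as $\theta$, and evaluate both sides at
  $w\circ\tau_\alpha(\gamma,a)=\tau_\alpha(\gamma',a')\circ w$.
  By~\eqref{eq:pi} the results are
  $\ev(\theta,w)\circ\tau_\alpha(\gamma,a,fa)$ and
  $\tau_\alpha(\gamma',a',ga')\circ\ev(\theta,w)$, which agree by
  naturality in $\Gamma.A.B$.

  Call $f\in P_\gamma$ \emph{admissible} if each transformation
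  $t_\alpha f$ is tracked and almost all of them are identities.
  By~\eqref{eq:pinat} this property is invariant under the arrows of
  $\Gamma.P$, and in particular under transport.  We define $\Pi AB$ as the
  full subfamily of $P$ on the admissible sections.  The arrows
  $\tau_\alpha(\gamma,f)$ form a marking of $\Gamma.\Pi AB$.

  For~\eqref{eq:sep}, suppose $f\asymp g$ and
  $t_\alpha f\asymp t_\alpha g$ for every $\alpha$, and fix
  $a\in A_\gamma$.  Then $fa\asymp ga$.  Since $\ev$ is tracked,
  \eqref{eq:pi} gives $t_\alpha(fa)\asymp t_\alpha(ga)$ for every $\alpha$.
  So $fa=ga$ by~\eqref{eq:sep} for $B$.  For an arrow $u$ of $A_\gamma$ the
  arrows $f(u)$ and $g(u)$ are now parallel and have a common realizer, so
  they are equal too.

  Let $b$ be a section of $B$.  Comparing~\eqref{eq:pi} with
  \[
    \ev\bigl((\lambda b)(\tau_\alpha\gamma),\tau_\alpha(\gamma,a)\bigr)
    =b(\tau_\alpha(\gamma,a)),
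  \]
  we see that $b$ is marked if and only if
  $(\lambda b)(\tau_\alpha\gamma)=\tau_\alpha((\lambda b)\gamma)$ for all
  $\alpha$ and $\gamma$.  In that case the values of $\lambda b$ are
  admissible, because $(\lambda b)(\tau_\alpha\gamma)$ is an arrow of
  $\Gamma.P$ and is an identity whenever $\tau_\alpha\gamma$ is.  So
  abstraction restricts to a bijection between terms of $B$ and terms of
  $\Pi AB$.  The arrows $t_\alpha f$, and with them admissibility, are
  unchanged by reindexing along a marked functor, so the construction
  commutes with substitution.
  \medskip

  Finally, the section interpreting function extensionality restricts to
  admissible functions and is a term by Lemma~\ref{lem:marked}(ii).
\end{proof}

The operations of $\Pi AB$ are those of $P$, so an index of it is still
computable from indices of $A$ and $B$.

\begin{lemma}
  \label{lem:trunc}
  The model supports propositional truncation.  Any tracked choice of an
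  object of $A_\gamma$ for each object $\gamma$, functorial or not, yields
  a term of $\trunc A$.
\end{lemma}
\begin{proof}
  The objects of $\trunc A_\gamma$ are the classes $[a]$ of the equivalence
  relation generated by $\asymp$ on the objects of $A_\gamma$.  A class is
  realized by the realizers of its members, so the classes form a modest
  assembly.  Between any two classes we put exactly one arrow, realized by
  $0$.  Transport preserves $\asymp$, so we can set
  $p\cdot[a]=[p\cdot a]$.  There is only one choice for $t_\alpha[a]$, and
  it makes $\trunc A$ a type.  A tracked choice of objects of $\trunc A$
  extends uniquely to arrows and is a term by Lemma~\ref{lem:marked}(ii).
  This gives the second assertion and the constructor $a\mapsto[a]$.  The
  unique arrows show that $\trunc A$ is a proposition.

  For elimination, let $Q$ be a type over $\Gamma.\trunc A$ with a term $c$
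  showing that it is a proposition.  Thus $c(x,y)\co x\to y$ is a tracked
  choice of arrows in the fibers of $Q$, and by~\eqref{eq:id} we have
  $c(x,y')=u\circ c(x,y)$ for each $u\co y\to y'$ in a fiber.  Hence $Q$ is
  thin.  If $x\asymp x'$ in a fiber $Q_\delta$, then
  \[
    t_\alpha x=c(\tau_\alpha\delta\cdot x,\,x)\asymp
    c(\tau_\alpha\delta\cdot x',\,x')=t_\alpha x',
  \]
  so $x=x'$.  Consequently a term $b$ of $Q$ over $\Gamma.A$ takes the same
  value at $a$ and $a'$ whenever $a\asymp a'$, and it descends to a tracked
  function on the classes.  We extend this function to arrows using $c$.
  The result is the unique term restricting to $b$, and so it commutes with
  substitution.
\end{proof}

\section{Universes and resizing}
\label{sec:universes}

We construct W-types and universes by transfinite iteration, keeping the
operations tracked by means of Kleene's recursion theorem.  This is the
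usual method for realizability models of predicative
universes~\cite{Beeson,Allen}.

For $Z,Z'\in\Ty(\Gamma)$ write $Z\sqsubseteq Z'$ if $\Gamma.Z$ is a union
of connected components of $\Gamma.Z'$, with the same transport, realizers
and marking.  A \emph{frame} is a closed type $V$ together with a type
$E\in\Ty(V)$.  We write $(V,E)\sqsubseteq(V',E')$ if $V\sqsubseteq V'$ and
$E$ is the restriction of $E'$.

If $Z\sqsubseteq Z'$, then an admissible function into $Z$ is the same as
an admissible function into $Z'$ whose values lie in $Z$.  The latter
property is invariant under isomorphism and transport.  Therefore
$(B\to Z)\sqsubseteq(B\to Z')$.  Sums and dependent sums clearly preserve
$\sqsubseteq$ as well.

\begin{lemma}
  \label{lem:fix}
  Let $\Phi$ be a $\sqsubseteq$-monotone operation on $\Ty(\Gamma)$, or on
  frames.  Suppose there is a total computable $g$ such that $g(e)$ is an
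  index of $\Phi Z$ whenever $e$ is an index of $Z$.  Then the stages
  $Z_\xi=\bigcup_{\zeta<\xi}\Phi Z_\zeta$, for ordinals $\xi$, are types,
  respectively frames, with a common index.  They are eventually equal to a
  fixed point of $\Phi$.
\end{lemma}
\begin{proof}
  Choose $e$ with $\varphi_e=\varphi_{g(e)}$.  If $e$ is an index of $Z$,
  then it is an index of $\Phi Z$.  The union of a possibly empty chain
  with common index $e$ again has index $e$.  It satisfies the remaining
  conditions on a type because each instance of them involves only finitely
  many objects.  So by induction the stages form a chain with index $e$.
  By Lemma~\ref{lem:count} the number of objects of $\Gamma.Z_\xi$, or of
  the base of the frame $Z_\xi$, is bounded independently of $\xi$.  Hence
  the chain becomes constant.
\end{proof}

\begin{lemma}
  \label{lem:W}
  The model supports W-types.
\end{lemma}
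\begin{proof}
  Given $A\in\Ty(\Gamma)$ and $B\in\Ty(\Gamma.A)$, apply
  Lemma~\ref{lem:fix} to
  \[
    \Phi Z=\Sigma(a:A)\,(B\,a\to Z).
  \]
  Let $W$ be the resulting fixed point, with pairing as constructor.  Each
  stage commutes with substitution, hence so does $W$.

  Let $C\in\Ty(\Gamma.W)$ and let $d$ be the step term of an induction into
  $C$.  For a term $r$ of the restriction of $C$ to $\Gamma.Z_\zeta$, the
  formula
  \[
    (Dr)(a,f)=d\bigl(a,f,\lambda b.\,r(f\,b)\bigr)
  \]
  defines a term of the restriction of $C$ to $\Gamma.\Phi Z_\zeta$.  If
  $r'$ extends $r$, then $Dr'$ extends $Dr$.  As the stages have a common
  index, a tracker of $Dr$ is computed from one of $r$ independently of
  $\zeta$.  By the recursion theorem the marked sections
  $r_\xi=\bigcup_{\zeta<\xi}Dr_\zeta$ therefore have a common tracker.
  Their eventual value is a term $r$ of $C$ with $r=Dr$.  By induction on
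  the stages it is the only such term, so it commutes with substitution.
\end{proof}

Besides codes for the type formers, our universes will contain a code for
every countable fiber, with its action and marking.  There are only $\cont$
of these, so each can be given a name of its own.

\begin{definition}
  \label{def:germ}
  A \emph{germ} is a triple $(\Delta,D,e)$, where $\Delta$ is a context
  with a single object, $D\in\Ty(\Delta)$, and $e$ is an index of $\Delta$
  and $D$.  The sets of objects and arrows of $\Delta$ and of the fiber of
  $D$ are required to be subsets of $\NN$.
\end{definition}

A germ is specified by a countable structure, countably many sets of
realizers, and countably many finite partial functions from $\Names$ to
$\NN$.  So there are at most $\cont$ germs, and we fix an injection $\nu$
from germs to names.

We assemble the germs into a frame $(L,E_L)$.  The objects of $L$ are the
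germs, and $g=(\Delta,D,e)$ is realized by the pairs $\langle e,r\rangle$
in which $r$ realizes the object $\delta$ of $\Delta$.  There are no arrows
between distinct germs.  The automorphism group of $g$ is
$\Delta(\delta,\delta)\times\ZZ/2$, realized by pairs, and
\[
  \tau_\alpha g=
  \begin{cases}
    (\tau_\alpha\delta,1) & \text{if } \alpha=\nu g,\\
    (\tau_\alpha\delta,0) & \text{otherwise.}
  \end{cases}
\]
The fiber of $E_L$ at $g$ is $D_\delta$, with the arrows $t_\alpha$ of $D$,
and $(p,k)$ acts on it as $p$ does.  All operations of $L$ and $E_L$ are
tracked, by reading $e$ off the realizer of the germ and running
$\varphi_e$.  Condition~\eqref{eq:sep} holds for $E_L$ because it holds for
each $D$.  It holds for $L$ because
$\tau_{\nu g}\,g\asymp\tau_{\nu g}\,g'$ forces $\nu g'=\nu g$.

\begin{theorem}
  \label{thm:universes}
  There are frames
  $(\U_0,\El)\sqsubseteq(\U_1,\El)\sqsubseteq\cdots$ which interpret the
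  universes of $\ML^+$, and $(L,E_L)$ is a summand of $(\U_0,\El)$.
\end{theorem}
\begin{proof}
  Suppose $\U_k$ has been constructed for $k<n$.  For a frame $(V,E)$ let
  $\Phi_n(V,E)$ be the sum of the following frames, with one summand for
  each type former listed and with tags that do not depend on $n$:
  \[
    \begin{array}{l@{\qquad}l}
      \text{base} & \text{type over it}\\[3pt]
      L & E_L\\
      1 & 0,\quad 1,\quad \N,\quad \U_k\ (k<n)\\
      \Sigma(a:V)\,(E\,a\to V)
        & (a,b)\mapsto\mathsf{Q}(x:E\,a)\,E(b\,x)
          \quad(\mathsf{Q}=\Pi,\Sigma,\W)\\
      V\times V & (a,b)\mapsto E\,a+E\,b\\
      \Sigma(a:V)\,(E\,a\times E\,a) & (a,x,y)\mapsto\Id_{E a}(x,y)\\
      V & a\mapsto\trunc{E\,a}
    \end{array}
  \]
  All expressions are interpreted in the model.  Each base is monotone in
  $(V,E)$ by the observations preceding Lemma~\ref{lem:fix}.  The types
  over the bases restrict correctly along these inclusions because the type
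  formers commute with substitution.  So $\Phi_n$ is monotone.

  An index of $\Phi_n(V,E)$ is computable from one of $(V,E)$.  For the
  summand $\W$ this uses that the fixed point $e$ in the proof of
  Lemma~\ref{lem:fix} can be computed from a program for $g$, which is the
  uniform version of the recursion theorem.

  Let $(\U_n,\El)$ be the fixed point given by Lemma~\ref{lem:fix}.  The
  injections of the summands are substitutions into $\U_n$ and interpret
  the operations on codes.  They decode strictly to the corresponding type
  formers.  By induction every stage of $\Phi_n$ is
  $\sqsubseteq(\U_{n+1},\El)$, and the resulting inclusion of $\U_n$ in
  $\U_{n+1}$ commutes with the operations on codes.  Thus the hierarchy is
  cumulative.  For the non-cumulative hierarchy of~\cite{BCDE}, interpret a
  type of level $n$ as a term of $\U_n$, and include the arguments of a
  type former into the larger of their universes before applying it.
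\end{proof}

The model of $\ML^+$ is now complete, and it remains to see that its sets
are small.

\begin{theorem}[Resizing for sets]
  \label{thm:resizing}
  For every $n$ the closed type
  \[
    \Pi(x:\U_n)\,\bigl(\isSet(\El x)\to
    \trunc{\Sigma(y:\U_0)\,(\El y\simeq\El x)}\bigr)
  \]
  has a term.
\end{theorem}
\begin{proof}
  Let $A\in\Ty(\Gamma)$ be any type for which $\isSet A$ has a term, and
  put $C=\Sigma(y:\U_0)\,(\El y\simeq A)$.  We construct a term of
  $\trunc C$.  The theorem follows by taking
  $\Gamma=(x:\U_n,\ s:\isSet(\El x))$ and $A=\El x$.  By
  Lemma~\ref{lem:trunc} it suffices to choose for each object $\gamma$ an
  object of $C_\gamma$, with a realizer computable from any realizer $r$ of
  $\gamma$.

  Identity types have discrete fibers, so the term of $\isSet A$ shows that
  $A$ is thin.  By Lemma~\ref{lem:count} each $A_\gamma$ is countable.  The
  group $\Gamma(\gamma,\gamma)$ is countable since it is modest.  Fix an
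  index $e$ of $\Gamma$ and $A$.  Restrict $\Gamma$ and $A$ to the full
  subgroupoid on $\gamma$, and rename objects and arrows by natural
  numbers, keeping their realizers.  Together with $e$ this is a germ.  Let
  $y\in\U_0$ be its code.  Apart from a fixed tag, $y$ is realized by
  $\langle e,r\rangle$.

  The renaming is an isomorphism of groupoids $j\co\El_y\to A_\gamma$.  It
  preserves realizers, so $j$ and $j^{-1}$ have trackers that do not depend
  on $\gamma$.  By construction
  \[
    j\circ(\tau_\alpha y\cdot{-})=(\tau_\alpha\gamma\cdot{-})\circ j
    \qquad\text{and}\qquad
    j(t_\alpha z)=t_\alpha(jz).
  \]
  Consider $j$ as a function over the object $(\gamma,y)$ of
  $\Gamma.\U_0$.  The first equation says that
  $\tau_\alpha(\gamma,y)\cdot j=j$, and the second says that
  $t_\alpha j=\id$ solves~\eqref{eq:pi}.  So $j$ is admissible, and
  likewise $j^{-1}$.

  Both composites of $j$ and $j^{-1}$ are identity functors.  Hence the
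  identity arrows provide the two homotopies required of an equivalence,
  with trackers computed from $e$ and $r$.  These homotopies are
  admissible, because every transformation between sections of a discrete
  family is an identity.  Altogether we have an object of $C_\gamma$ and a
  realizer for it computed from $r$.
\end{proof}

\begin{corollary}
  \label{cor:consistent}
  It is consistent with $\ML^+$, and hence with $\ML$, that for every $n$
  there is no set in $\U_n$ without a copy in $\U_0$, and no group in
  $\U_n$ without an isomorphic copy in $\U_0$.
\end{corollary}
\begin{proof}
  The type $0$ has no closed term in the model.  The statement for sets
  holds there by Theorem~\ref{thm:resizing}, since $\trunc C$ implies
  $\neg\neg C$.  A type equivalent to the carrier of a group is a set, and
  the group operations transfer to it along the equivalence.
\end{proof}

\begin{remark}
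  \label{rem:limits}
  Modest sets already give a universe closed under arbitrary
  products~\cite{Hyland}.  In the extensional models where this happens
  every type is a set, so the universe is itself a large set.
  Condition~\eqref{eq:sep} is a weakening of modesty which a universe can
  satisfy, at the price of having loops.

  The truncation is essential to our proof of Theorem~\ref{thm:resizing},
  since $\gamma\mapsto y$ need not be a marked functor.  We do not know
  whether the untruncated statement is consistent.  Our universes are not
  univalent, so the model also says nothing about
  \cite[Question~10.4]{BCDE}, which asks for a large set with decidable
  equality under univalence.
\end{remark}

\section{Propositional extensionality}
\label{sec:propext}

In this section we argue inside $\ML^+$ with propositional extensionality.
Fix a universe $\U$ and let $\Omega$ be the type of propositions in $\U$.
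Then $\Omega$ and $\U\to\Omega$ are sets.  By
\cite[Proposition~4.17]{BCDE}, univalence and propositional resizing imply
that $\U\to\Omega$ has no copy in $\U$, and \cite[Question~10.5]{BCDE} asks
what happens without resizing.  We show that a copy would itself supply
enough resizing for an argument in the style of Girard's
paradox~\cite{Girard}.  A related result of Christensen~\cite{Christensen}
shows, assuming replacement, that the set truncation of a univalent
universe has no copy in it.

Call a type \emph{small} when it is given with a copy in $\U$.  We tacitly
replace small types by their copies.

\begin{lemma}
  \label{lem:quantifiers}
  If $\U\to\Omega$ is small, then so is $\Omega$, and so is
  $\forall(X:\U).\,P\,X$ for each $P\co\U\to\Omega$.
\end{lemma}
\begin{proof}
  The identity types of $\U\to\Omega$ are small propositions.  The type
  $\Omega$ is equivalent to the subtype of those $P$ with
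  $P=\lambda X.\,P\,1$.  By function and propositional extensionality,
  $\forall(X:\U).\,P\,X$ is equivalent to $P=\lambda X.\,1$.
\end{proof}

For $X:\U$ let $\WF X$ be the type of well-founded relations
$X\to X\to\Omega$, not necessarily transitive.  Well-foundedness means that
every element is accessible.  Accessibility is an inductively defined
proposition in $\U$, and it supports induction and recursion into arbitrary
types~\cite[Section~10.3]{HoTT}.  For $R:\WF X$, $S:\WF Y$ and $y:Y$ write
$R\lhd(S,y)$ if there merely is an $f\co X\to Y$ such that
$x'\mathrel{R}x$ implies $fx'\mathrel{S}fx$, and $fx\mathrel{S}y$ for all
$x$.  Put
\[
  X\prec Y\quad:=\quad
  \exists(S:\WF Y)\,(y:Y).\ \forall(R:\WF X).\ R\lhd(S,y).
\]
Well-founded relations transfer along equivalences, so $X\prec Y$ is
invariant under equivalence in both arguments.  If $\Omega$ is small, then
$\WF X$ and $X\prec Y$ are small.

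\begin{lemma}
  \label{lem:bound}
  If $\Omega$ is small, then for $I:\U$ and $X\co I\to\U$ we can construct
  a type $\bd X:\U$ with $X_i\prec\bd X$ for all $i:I$.
\end{lemma}
\begin{proof}
  Take $\bd X=1+\Sigma(i:I)\,\Sigma(R:\WF X_i)\,X_i$.  Let $S$ be the
  relation in which the predecessors of the point $\star$ of $1$ are all
  the triples, and the predecessors of $(i,R,x)$ are the elements that are
  merely of the form $(i,R,x')$ with $x'\mathrel{R}x$.  Each $(i,R,x)$ is
  accessible by $R$-induction on $x$, and then so is $\star$.  The map
  $x\mapsto(i,R,x)$ shows $R\lhd(S,\star)$.
\end{proof}

\begin{theorem}
  \label{thm:predicates}
  The set $\U\to\Omega$ has no copy in $\U$.
\end{theorem}
\begin{proof}
  Suppose $T:\U$ is a copy.  Let $c\co\U\to T$ send $X$ to the element
  corresponding to $\lambda Y.\,\trunc{X\simeq Y}$.  Then $cX=cY$ implies
  $\trunc{X\simeq Y}$.  For $s,t:T$ define
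  \[
    s<t\quad:=\quad\forall(Q:\Omega).\
    \bigl(\forall(X,Y:\U).\ s=cX\to t=cY\to X\prec Y\to Q\bigr)\to Q.
  \]
  This proposition is small by Lemma~\ref{lem:quantifiers}.  Clearly
  $X\prec Y$ implies $cX<cY$.  Conversely, when proving a proposition in
  $\U$ from $s<t$, we may assume $s=cX$, $t=cY$ and $X\prec Y$.

  We first show that $<$ is well founded.  Fix $S:\WF Y$.  We prove the
  following by $S$-induction on $y$:
  \begin{equation}
    \label{eq:acc}
    \text{for all } X:\U, \text{ if } R\lhd(S,y) \text{ for every }
    R:\WF X, \text{ then } cX \text{ is accessible.}
  \end{equation}
  Let $X$ satisfy the hypothesis and let $s<cX$.  Accessibility of $s$ is a
  proposition in $\U$.  By the invariance of $\prec$ we may therefore
  assume $s=cX'$ with $X'\prec X$, witnessed by $R:\WF X$ and $x:X$.  We
  may also assume given a map $f$ witnessing $R\lhd(S,y)$.  Every
  $R':\WF X'$ satisfies $R'\lhd(R,x)$, and composition with $f$ gives
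  $R'\lhd(S,fx)$.  Since $fx\mathrel{S}y$, the induction hypothesis shows
  that $s$ is accessible.  This proves~\eqref{eq:acc}.  Now if $s<t$ for
  any $t$, we may assume $s=cX$ with $X\prec Y$, and $s$ is accessible
  by~\eqref{eq:acc}.  So every $t$ is accessible.

  Using Lemma~\ref{lem:bound}, define $G\co T\to\U$ by recursion on $<$,
  taking $G\,t$ to be $\bd$ of the family of all $G\,s$ with $s<t$.  Let
  $h=c\circ G$.  Then $s<t$ implies $G\,s\prec G\,t$, and so $hs<ht$.  It
  follows by induction that $ht<t$ holds for no $t$, since it would give
  $h(ht)<ht$.  But for $u=c(\bd G)$ we have $G\,u\prec\bd G$, and hence
  $hu<u$.  This is a contradiction.
\end{proof}

Theorems~\ref{thm:resizing} and~\ref{thm:predicates} together give the
following.

\begin{theorem}
  \label{thm:main}
  It is consistent with $\ML^+$ that every set, in any universe, merely has
  a copy in $\U_0$.  If propositional extensionality is added to $\ML^+$,
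  then for each universe $\U$ the set of predicates on $\U$ provably has no
  copy in $\U$.
\end{theorem}

\end{document}
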